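\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\err}{\mathfrak{e}}
\newcommand{\mom}{\mathfrak{p}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Minimal surfaces for log-correlated Gaussian fields at small coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We weight surface area in $\R^d$, $d\ge3$, by the mean-one exponential of $\xi$ times a log-correlated Gaussian field cut off at scale $\epsilon$. We consider the least area of a hypersurface separating two concentric spheres, and determine its exponent of decay in $\epsilon$ to leading order as $\xi\to0$. The upper and lower exponents are both asymptotic to $\frac12\xi^2\log(1/\xi)$ when $d=3$, and to $\xi^2/(2(d-3))$ when $d\ge4$. The constants do not depend on the kernel defining the field. For $d=2$ the same quantity is a Liouville first passage percolation distance. We also show that these two expressions give the leading correction to the surface tension of a weakly disordered medium with finite range of dependence.
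\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
In Liouville first passage percolation, the length of a planar path is weighted by $e^{\xi h}$, where $h$ is a regularized log-correlated Gaussian field. For small $\xi$ the rescaled distances converge to the Liouville quantum gravity metric \cite{DDDF,GM}. The exponent of the rescaling is unknown, and its behavior as $\xi\to0$ is a basic question about the model. Ding and Goswami \cite{DG} showed that optimizing the path gains an exponent of at least $c\xi^{4/3}/\log(1/\xi)$. This contradicts Watabiki's prediction, whose correction is of order $\xi^2$.

In the plane, the shortest loop around an annulus is both a geodesic and a minimal cut. In higher dimensions these are different objects. Distances were studied by Ding, Gwynne and Zhuang \cite{DGZ} and by Contreras Hip and Zhuang \cite{CHZ}. Here we study minimal cuts, which form the higher-dimensional version of first passage percolation considered by Kesten \cite{Kesten}. We answer the small-$\xi$ question for them in every dimension $d\ge3$.

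Let $\phi$ be a centered stationary Gaussian field on $\R^d$ whose covariance $K$ is smooth, radial and compactly supported, with $K(0)=1$. For independent copies $(\phi_i)_{i\ge0}$ of $\phi$, set
\[
h_i(x)=\phi_i(e^ix),\qquad W_n=\exp\Big(\xi\sum_{i<n}h_i-\frac{\xi^2n}{2}\Big).
\]
The sum is a log-correlated field cut off at scale $e^{-n}$. The white noise decompositions used in \cite{DGZ} are of this form.

Call a Lipschitz function $u$ \emph{admissible} if $u=1$ on the ball $B_1$ and $u=0$ outside $B_2$. Define
\[
A_n=\inf\Big\{\int W_n|\nabla u|: u\text{ admissible}\Big\}.
\]
By the coarea formula, $A_n$ is the infimal $W_n$-weighted area of a hypersurface separating $\partial B_1$ from $\partial B_2$, with no restriction on its topology. A fixed hypersurface has expected weighted area independent of $n$. The gain from optimizing is therefore measured by
\[
\chi^-(\xi)=\liminf_{n\to\infty}\frac{-\log A_n}{n},\qquad
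\chi^+(\xi)=\limsup_{n\to\infty}\frac{-\log A_n}{n}.
\]
Both are deterministic (Lemma~\ref{lem:tail}). Using a fixed sphere on one side and the minimum of the field on the other gives $0\le\chi^\pm\le\sqrt{2d}\,\xi+\xi^2/2$. We know of no earlier work determining their order in $\xi$ for $d\geq 3$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
As $\xi\to0$,
\[
\chi^\pm(\xi)=
\begin{cases}
\frac12\xi^2\log(1/\xi)+O\big(\xi^2\log^{2/3}(1/\xi)\big),& d=3,\\[4pt]
\dfrac{\xi^2}{2(d-3)}+O\big(\xi^2/\log(1/\xi)\big),& d\ge4.
\end{cases}
\]
\end{theorem}

In particular, if the factor $e^{-\xi^2n/2}$ is omitted and $\xi$ is small, the minimal area tends to zero for $d=3$ and to infinity for $d\ge5$. We do not prove that $\chi^-=\chi^+$ at fixed $\xi$, and our method does not cover $d=2$.

In three dimensions the theorem forces near-minimizers to have polynomially large Euclidean area.

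\begin{corollary}\label{cor:rough}
Let $d=3$ and $c<1/2$. For all sufficiently small $\xi$, almost surely every sequence of admissible functions with $\int W_n|\nabla u_n|\le2A_n$ satisfies
\[
\liminf_{n\to\infty}\frac1n\log\int|\nabla u_n|\ge c\,\xi^2\log(1/\xi).
\]
\end{corollary}

Our second theorem concerns a medium with a single scale. Let
\[
T_n=\frac1{|\partial B_1|}\,\E\Big[\inf_{u\text{ admissible}}\int e^{\xi h_n-\xi^2/2}|\nabla u|\Big].
\]
As $n\to\infty$, this measures the effective surface tension of the weight $e^{\xi\phi-\xi^2/2}$. See \cite{CDSZ} for the qualitative homogenization theory of random surface energies.

\begin{theorem}\label{thm:single}
As $\xi\to0$, both $\liminf_n(1-T_n)$ and $\limsup_n(1-T_n)$ satisfy the asymptotics stated for $\chi^\pm(\xi)$ in Theorem~\ref{thm:main}.
\end{theorem}

\subsection{Outline}
The constants can be guessed by linearizing the disorder around a flat surface, as in Larkin's approximation \cite{Larkin}. A Fourier mode with tangential frequency $p'$ and normal frequency $p_z$ lowers the area by $\xi^2p_z^2/(2|p'|^2)$ per unit of variance. The spherical average of $p_z^2/|p'|^2$ equals $1/(d-3)$ for $d\ge4$. It diverges logarithmically for $d=3$, where the linearization fails for $|p'|\lesssim\xi|p|$. The difficulty is to show that no surface does better, at fixed $\xi$ and over an unbounded number of scales.

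Section~\ref{sec:prelim} collects the tools. In Section~\ref{sec:upper} we build competitors by adding correctors one block of scales at a time, in the usual manner of homogenization theory \cite{JKO}.

In Section~\ref{sec:layer} we prove the matching bound for one layer of scales. It says that deleting the layer from the weight and mollifying $u$ changes the area by at most the predicted factor. The nearly normal modes need a separate argument when $d=3$. There we recalibrate along the local tilt at each scale, and use the fact that the losses of area under successive mollifications telescope. Scale-by-scale energy estimates for graphs in a random potential appear in \cite{DEHP,OPW}; our surfaces need not be graphs.

In Section~\ref{sec:multi} we iterate this bound. Consecutive layers must be separated by a gap in the scales, and we create such gaps by averaging over their positions. Regions where the field is atypical are handled by a recursion of the kind introduced by Chayes, Chayes and Durrett \cite{CCD}. Section~\ref{sec:single} completes the proof of Theorem~\ref{thm:single}.

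\subsection{Notation}
We write $B_r(x)$ for an open ball and $B_r=B_r(0)$. Constants $c,C$, and those implicit in $O(\cdot)$ and $\lesssim$, depend only on $d$ and $K$. We always take $\xi$ small in terms of $d$ and $K$. Set
\[
\ell=\log(1/\xi),\quad G=\lceil20\ell\rceil,\quad m=\lceil\ell^2\rceil,\quad L=mG,\quad \mom=5dL,\quad k=d-1.
\]
Thus $L$ is of order $\ell^3$, and every power of $L$ is negligible compared with $1/\xi$. Put
\[
(\sigma,\err)=(\ell,\ \ell^{2/3})\ \text{ if }d=3,\qquad
(\sigma,\err)=\big((d-3)^{-1},\ \ell^{-1}\big)\ \text{ if }d\ge4.
\]
The expression in Theorem~\ref{thm:main} is then $\xi^2\sigma/2+O(\xi^2\err)$. The norms $\|\cdot\|_2$ and $\|\cdot\|_\mom$ refer to the probability space, and $\|\cdot\|_1$ to Lebesgue measure. The spectral density $S$ of $\phi$ is a radial Schwartz function of integral one.

\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilistic estimates}
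We use the Borell--TIS inequality and Dudley's entropy bound in their standard forms \cite{AT}.

\begin{lemma}\label{lem:tail}
Almost surely $\sup_{B_2}|h_i|=o(i)$. The exponents $\chi^\pm$ are deterministic and can be computed along multiples of $L$.
\end{lemma}

\begin{proof}
Cover $B_2$ by $O(e^{di})$ balls of radius $e^{-i}$, and apply Borell--TIS and Borel--Cantelli. This proves the first claim, which gives $\log A_{n+1}-\log A_n=o(n)$. Deleting finitely many of the $h_i$ changes $\log A_n$ by an amount bounded in $n$, so Kolmogorov's zero-one law applies.
\end{proof}

\begin{lemma}\label{lem:sup}
Let $(Z_t)$ be indexed by a set of diameter at most $e^{CL}$ in a Euclidean space of dimension at most $C$. Suppose that $\|Z_t\|_\mom\le\alpha$ for all $t$, where $\alpha\ge e^{-CL}$. Suppose also that the Lipschitz constant of $Z$ has $L^\mom$ norm at most $e^{CL}$. Then $\sup_t|Z_t|\lesssim\alpha$ with probability at least $1-e^{-2\mom}$.
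\end{lemma}

\begin{proof}
Take an $e^{-2CL}$-net with $e^{O(L)}$ points. The maximum over the net has $L^\mom$ norm at most $e^{O(L)/\mom}\alpha\lesssim\alpha$, and hence so does the supremum. Now use Markov's inequality.
\end{proof}

Fix a smooth radial probability density $\psi$ on $\R^k$ supported in the unit ball.

\begin{lemma}\label{lem:avg}
Let $f$ be a continuous random field on $\R^k$. Suppose that, conditionally on some $\sigma$-algebra, $f$ has range of dependence $r$ and constant deterministic mean $\mu$. Then for $R\ge r$,
\[
\Big\|\int\psi(y)f(Ry)\,dy-\mu\Big\|_\mom\lesssim L\,(r/R)^{k/2}\sup_y\|f(y)\|_\mom .
\]
\end{lemma}

\begin{proof}
Split the integral of $f-\mu$ according to cubes of side $r$. There are $O((R/r)^k)$ terms, each of norm $O((r/R)^k\sup\|f\|_\mom)$. They fall into $3^k$ families of conditionally independent centered variables. Each family is a martingale difference sequence, so Burkholder's and Minkowski's inequalities give $\|\sum D_j\|_\mom\le\mom(\sum\|D_j\|_\mom^2)^{1/2}$.
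\end{proof}

\subsection{A flux identity}
Given an orthonormal frame, write points as $x=(x',z)\in\R^k\times\R$, vectors as $J=(J',J_z)$, and $\nabla=(\nabla',\partial_z)$. For $R>0$ and $\theta\in\R^k$ define
\begin{align*}
M_R^\theta f(x)&=\int\psi(y)f\big(x+R(y,\theta\cdot y)\big)\,dy,\\
N_R^\theta f(x)&=-\int_0^R\!\!\int y\,\psi(y)f\big(x+s(y,\theta\cdot y)\big)\,dy\,ds.
\end{align*}
We omit $\theta$ when it is zero. Both operators commute with derivatives, and $|N_R^\theta f|\le R\sup|f|$.

\begin{lemma}\label{lem:flux}
Let $J$ be a compactly supported integrable vector field such that the distribution $\omega=\nabla'J_z-\partial_zJ'$ is an integrable function. For every locally Lipschitz $f$,
\begin{equation}\label{eq:flux}
\int fJ_z=\int(M_R^\theta f)J_z+\int\partial_zN_R^\theta f\cdot(J'+\theta J_z)-\int N_R^\theta f\cdot\omega.
\end{equation}
\end{lemma}

\begin{proof}
Let $X=N_R^\theta f$ and $D=\nabla'+\theta\partial_z$. Differentiating in $s$ shows that $D\cdot X=f-M_R^\theta f$. Also $DJ_z=\omega+\partial_z(J'+\theta J_z)$. For smooth $f$, test this identity against $X$. The general case follows by mollifying $f$ and using dominated convergence.
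\end{proof}

With $v=p'+\theta p_z$, the Fourier multipliers of $M_R^\theta$ and $N_R^\theta$ are
\begin{equation}\label{eq:mult}
\widehat\psi(Rv)\qquad\text{and}\qquad -i\,\frac{v}{|v|^2}\big(1-\widehat\psi(Rv)\big).
\end{equation}
The second has modulus $O(\min(R,1/|v|))$.

For $U$ uniform on the unit sphere, set $I(\delta)=\E[U_z^2|U'|^{-2};\,|U'|\ge\delta]$. For $0<\delta\le1$,
\begin{equation}\label{eq:I}
I(\delta)=\log(1/\delta)+O(1)\quad(d=3),\qquad
0\le\frac1{d-3}-I(\delta)\lesssim\delta\quad(d\ge4).
\end{equation}
Indeed, for $d=3$ the coordinate $U_z$ is uniform on $[-1,1]$. For $d\ge4$, the variable $U_z^2/|U'|^2$ is a ratio of independent chi-squared variables with $1$ and $d-1$ degrees of freedom, and $|U'|$ has density $O(s^{d-2})$ at small $s$.

\subsection{Filling a hole}
Let $\mathcal W$ be the class of bounded functions in $W^{1,1}_{\rm loc}(\R^d)$.

\begin{lemma}\label{lem:hole}
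Let $u\in\mathcal W$ and $0<r\le R/2$. There is $\widetilde u\in\mathcal W$, equal to $u$ outside $B_R$, such that
\[
\int_{B_R}|\nabla\widetilde u|\le(1+Cr/R)\int_{B_R\setminus B_r}|\nabla u|.
\]
If $u$ is constant on $B_R$, then $\widetilde u=u$.
\end{lemma}

\begin{proof}
On $B_R\setminus\{0\}$ set $\widetilde u=u\circ\Psi$, where $\Psi(x)=(r+(1-r/R)|x|)x/|x|$. All singular values of $D\Psi$ are at least $1-r/R$, so $\|D\Psi\|\le(1-r/R)^{1-d}\det D\Psi$. The estimate follows by changing variables. The origin is removable because $\widetilde u$ is bounded.
\end{proof}

\section{Upper bounds on the area}\label{sec:upper}

This section proves one half of each of our theorems.

\begin{proposition}\label{prop:upper}
Both $\chi^-(\xi)$ and $\liminf_n(1-T_n)$ are at least $\xi^2\sigma/2-C\xi^2\err$.
\end{proposition}

We leave a small margin in both the weight and the boundary conditions. For a continuous $w>0$, put $w^{[s]}(x)=\sup_{B_s(x)}w$. Let $\mathcal C_s(w)$ be the infimum of $\int w^{[s]}|\nabla u|$ over Lipschitz functions with $u=1$ on $B_{1+s}$ and $u=0$ outside $B_{2-s}$. Set $s_j=\xi^4e^{-j}$.

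\begin{lemma}\label{lem:upper}
Let $j\ge0$ and $\mathcal I\subseteq[j,j+L)\cap\Z$, and let $b$ be the number of $i\in\mathcal I$ with $i\ge j+G$. Put $g=\sum_{i\in\mathcal I}h_i$ and $a=e^{\xi g-\xi^2|\mathcal I|/2}$. For every deterministic $w$,
\[
\E\,\mathcal C_{s_{j+L}}(wa)\le\big(1-b\xi^2\sigma/2+Cb\xi^2\err+C\xi^3\big)\,\mathcal C_{s_j}(w).
\]
\end{lemma}

\begin{proof}
\emph{Step 1. The corrector.}
Fix a unit vector $\mathbf n$, take it as the $z$-direction, and let $\delta=\xi L^3$. Let $v=v_{\mathbf n}$ be the smooth stationary Gaussian field obtained from $\sum_{i\in\mathcal I,\,i\ge j+G}h_i$ by the multiplier
\[
i\xi\,p_z|p'|^{-2}\,\mathbf 1\{|p'|\ge\delta|p|\}.
\]
It is well defined because $\int S(p)|p|^{-2}dp<\infty$ for $d\geq 3$. Moreover $\|v\|_2\lesssim\xi\delta^{-2}e^{-j-G}\le\xi^{19}e^{-j}$. Since $S$ is radial, at any given point we have
\begin{gather*}
\E[g\,\partial_zv]=-\xi bI(\delta),\qquad \E[g\nabla'v]=0,\qquad \E|\nabla'v|^2=\xi^2bI(\delta),\\
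\E(\partial_zv)^2\le\xi^2b\,\delta^{-2}I(\delta)\le L^{-4}.
\end{gather*}

Weighting the probability measure by $a(x)$ preserves the covariance of $\nabla v(x)$ and shifts its mean to $-\xi^2bI(\delta)\mathbf n$. We have the pointwise bound
\[
|\mathbf n+\nabla v|\le1+\partial_zv+\Big(\frac12+\frac1L\Big)|\nabla'v|^2+4(1+|\nabla v|)\mathbf 1\{|\partial_zv|>1/L\}.
\]
The last event has weighted probability $O(e^{-cL^2})$.

Let $\bar a=a^{[s_{j+L}]}$. The oscillation of $g$ on a ball of radius $s_{j+L}$ has Gaussian tails at scale $O(\xi^4)$, so $\|\bar a-a\|_2\lesssim\xi^3$ and $\|\bar a\|_2\lesssim1$. By \eqref{eq:I}, $I(\delta)=\sigma+O(\err)$. Therefore
\begin{equation}\label{eq:cell}
\E\big[\bar a\,|\mathbf n+\nabla v|\big]\le\tau:=1-b\xi^2\sigma/2+Cb\xi^2\err+C\xi^3.
\end{equation}

\emph{Step 2. Gluing.}
Let $u$ be a competitor for $\mathcal C_{s_j}(w)$. Let $\bar u=u*\eta$, where $\eta$ is a standard mollifier supported in $B_{s_j/8}$. Tile space by cubes $Q$ of side $\xi^8e^{-j}$, and write the average of $\nabla\bar u$ over $Q$ as $\lambda_Q\mathbf n_Q$ with $\lambda_Q\geq 0$ and $|\mathbf n_Q|=1$. Choose cutoffs $\varphi_Q\in C_c^\infty(Q;[0,1])$ which equal one outside a fraction $O(\xi^4)$ of $Q$ and satisfy $|\nabla\varphi_Q|\lesssim\xi^{-12}e^j$. Then
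\[
\widetilde u=\bar u+\sum_Q\lambda_Q\varphi_Qv_{\mathbf n_Q}
\]
is a competitor for $\mathcal C_{s_{j+L}}$.

Where $\varphi_Q=1$ we use \eqref{eq:cell}. On the rest of $Q$ we use $\|\nabla(\varphi_Qv)\|_2\lesssim1$. Together with the Poincar\'e inequality for $\nabla\bar u$, this gives
\[
\E\int_Q\bar a|\nabla\widetilde u|\le(\tau+C\xi^3)\int_Q\eta*|\nabla u|+C\xi^8e^{-j}\int_Q|\nabla\eta|*|\nabla u|.
\]
Here $\|\nabla\eta\|_1\lesssim\xi^{-4}e^j$. Also $\sup_Qw^{[s_{j+L}]}\le w^{[s_j]}(y)$ whenever $\dist(y,Q)\le s_j/8$. Multiplying by this supremum and summing over $Q$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Apply Lemma~\ref{lem:upper} to consecutive full blocks of $L$ scales, each time conditioning on the earlier blocks. Since $G\sigma\lesssim L\err$, we get
\[
\E A_{nL}\lesssim\exp\big(-nL(\xi^2\sigma/2-C\xi^2\err)\big).
\]
Markov's inequality, Borel--Cantelli and Lemma~\ref{lem:tail} give the bound on $\chi^-$. For $T_n$, take $j=n-G$, $\mathcal I=\{n\}$ and $w=1$, and note that $\mathcal C_s(1)\to|\partial B_1|$ as $s\to0$.
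\end{proof}

\section{Lower bound: One layer}\label{sec:layer}

In this section $0\le b\le2L$, $g=\sum_{i<b}h_i$ and $\zeta\in[\xi,2\xi]$. We put $\rho=\xi^{-9}$ and let $\eta$ be a standard mollifier supported in $B_{\rho/2}$. The following estimate drives both lower bounds.

\begin{proposition}\label{prop:layer}
There is an event of probability at least $1-e^{-\mom}$, determined by the fields $(h_i)_{i<b}$ in $B_{3\rho}$, on which the following holds. We have $|\nabla g|\le Le^b$ on $B_\rho$, and for all $u\in\mathcal W$ and $|y|\le\rho/2$,
\begin{equation}\label{eq:layer}
\tau_b\,|\nabla(u*\eta)(y)|\le\int\widetilde\eta(y-x)e^{\zeta g(x)}|\nabla u(x)|\,dx.
\end{equation}
Here
\[
\tau_b=\exp\big(b\zeta^2(1-\sigma)/2-Cb\xi^2\err\big),
\]
and $\widetilde\eta=\eta+4\xi^{-6}|\nabla\eta|$ has integral $1+O(\xi^3)$.
\end{proposition}

The case $b=0$ is trivial, so assume $b\ge1$. We first define the event. The rest of the argument is deterministic.

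\subsection{The regular event}
Let $\Lambda=\xi^{-1}L^{-12}$. In any orthonormal frame, define
\[
r_i=M_{\Lambda e^{-i}}h_i,\qquad Y_i=\partial_zN_{\Lambda e^{-i}}h_i,\qquad Y=\sum_{i<b}Y_i.
\]
When $d=3$ we also put $\Lambda'=\xi^{-1}L^3$ and $q=\lceil100\log L\rceil$, and define
\begin{gather*}
X_i^\theta=\partial_zN^\theta_{\Lambda'e^{-i}}r_i,\\
F_i(x)=\sup\big\{(2-e^{i-q}|y_z|)_+\,|X_i^\theta(x+y)|^2:\ |\theta|\le\xi L^{16},\ |y'|\le\xi^{-1}e^{-i}\big\}.
\end{gather*}
By isotropy, the following moment bounds do not depend on the frame.

\begin{lemma}\label{lem:var}
We have
\[
\E|Y_i|^2\le\sigma+C\err,\qquad \E|\partial_zY_i|^2\lesssim\ell e^{2i},
\]
and, for $\alpha,\beta\in\{0,1,2\}$,
\[
\|(\nabla')^\alpha\partial_z^\beta r_i\|_2\lesssim\Lambda^{-\alpha-k/2}e^{(\alpha+\beta)i}.
\]
If $d=3$, then also $\|M^\theta_{\Lambda'e^{-i}}r_i\|_2\lesssim1/\Lambda'$ and $\E|X_i^\theta|^2\lesssim\log L$ for all $\theta$, and
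\[
\E F_i\lesssim\log^2L,\qquad\|F_i\|_\mom\le L^2.
\]
\end{lemma}

\begin{proof}
By scaling we may take $i=0$. We use \eqref{eq:mult} and the bound $S(p)\lesssim(1+|p_z|)^{-10}$. The estimates for $\partial_zY_0$, for the derivatives of $r_0$ and for $M^\theta_{\Lambda'}r_0$ follow by integrating first in $p'$.

Since $(1-\widehat\psi(y))^2=\mathbf 1\{|y|\ge1\}+O(\min(|y|^2,|y|^{-d}))$, we have
\[
\E|Y_0|^2=\int S(p)\,I\Big(\frac1{\Lambda|p|}\Big)dp+O(\Lambda^{2-k}).
\]
This is at most $\sigma+C\err$ by \eqref{eq:I}.

Let $d=3$. With $v=p'+\theta p_z$,
\[
\E|X_0^\theta|^2\lesssim\int S(p)\,p_z^2\,\widehat\psi(\Lambda p')^2\min(\Lambda',|v|^{-1})^2\,dp.
\]
The region $|v|\le1/\Lambda$ contributes $O(\log(\Lambda'/\Lambda))=O(\log L)$. Its complement contributes $O(\Lambda^2\int\widehat\psi(\Lambda p')^2dp')=O(1)$.

Finally, regard $X_0^\theta(y)$ as a function of $(\theta/\xi,\xi y',y_z)$. The parameters relevant to $F_0(0)$ lie in a set of diameter $L^{O(1)}$ in $\R^5$. By the bounds on the derivatives of $r_0$, the three partial derivatives have $L^2$ norms at most constant multiples of
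\[
\xi\Lambda'^2/\Lambda,\qquad \xi^{-1}\Lambda'/\Lambda^2,\qquad \Lambda'/\Lambda.
\]
All three are $L^{O(1)}$. Dudley's bound then gives $\E\sup|X_0^\theta(y)|\lesssim\log L$, and Borell--TIS yields both estimates on $F_0$.
\end{proof}

Call $B_\rho$ \emph{regular} if the following hold in every frame, at every point of $B_{2\rho}$, and for all $0\le i\le j<b$.
\begin{enumerate}[(R1)]
\item $|h_i|+|Y_i|\le L$, $\ |\nabla h_i|+|\partial_zY_i|\le Le^i$, and $|r_i|\le L\Lambda^{-k/2}$.
\item For $f=h_ih_j$ and for $f=Y_i\cdot Y_j$, we have $|M_Rf-\E f|\le L^{-3}$ with $R=L^7\Lambda e^{-j}$.
\item If $d=3$, then for all $|\theta|\le\xi L^{16}$,
\[
|\partial_zr_i|\le\xi L^{13}e^i,\quad|\nabla'r_i|\le\xi^2L^{25}e^i,\quad|M^\theta_{\Lambda'e^{-i}}r_i|\le\xi L^{-2},\quad|X_i^\theta|\le L.
\]
\item If $d=3$, then $|M_RF_i-\E F_i|\le1$ with $R=L^7\Lambda'e^{-i}$.
\end{enumerate}
All the operators involved have range at most $\xi^{-2}$, so regularity is determined by the fields in $B_{3\rho}$.

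\begin{lemma}\label{lem:regular}
The ball $B_\rho$ is regular with probability at least $1-e^{-\mom}$.
\end{lemma}

\begin{proof}
A centered Gaussian vector satisfies $\|\cdot\|_\mom\lesssim\sqrt L\,\|\cdot\|_2$. By Lemma~\ref{lem:var}, each quantity in (R1) and (R3) therefore has $L^\mom$ norm $o(1)$ times its stated bound.

For (R2) and (R4) we use Lemma~\ref{lem:avg}, conditioning on $h_i$ in (R2) when $i<j$. In each case $r/R\lesssim L^{-7}$ and the field has $L^\mom$ norm at most $L^2$. Since $k\geq 2$, the deviations have norm $O(L^{-4})$.

As functions of the point, the frame and $\theta$, all these quantities have Lipschitz constant at most $e^{CL}(1+\sum_i\|h_i\|_{C^4(B_{3\rho})})^2$. This has $L^\mom$ norm $e^{O(L)}$. Apply Lemma~\ref{lem:sup} to each of the $O(L^2)$ conditions.
\end{proof}

\subsection{The quadratic terms}
From now on assume that $B_\rho$ is regular. Let $J$ be a vector field as in Lemma~\ref{lem:flux}, supported in $\overline{B_\rho}$. Choose the frame so that $\Phi:=\int J_z=|\int J|$, and suppose that
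\begin{equation}\label{eq:norm}
\|J\|_1=1,\qquad\|\omega\|_1\le\xi^5.
\end{equation}
Define the \emph{excess} $\Ex$ and the permitted error $\varepsilon$ by
\[
\Ex=1-\Phi=\int(|J|-J_z),\qquad\varepsilon=(\Ex+\xi^2)/L.
\]
Note that $\xi\sqrt\Ex/L\le\varepsilon$. Since $|J'|^2\le2|J|(|J|-J_z)$, every $f\ge0$ satisfies
\begin{equation}\label{eq:CS}
\int f|J'|\le\Big(2\Ex\int f^2|J|\Big)^{1/2}.
\end{equation}

The next lemma says that when the excess is small, $|J|$ sees the mean values of the quadratic fields.

\begin{lemma}\label{lem:quad}
We have
\[
\xi^2\int g^2|J|=\xi^2b+O(\varepsilon),\qquad
\xi^2\int|Y|^2|J|\le\xi^2b(\sigma+C\err)+O(\varepsilon).
\]
If $d=3$, then $\int F_i|J|\lesssim\log^2L+L^2\Ex+\xi^{-1}L^{-88}\sqrt\Ex$.
\end{lemma}

\begin{proof}
By \eqref{eq:flux}, \eqref{eq:norm} and \eqref{eq:CS}, for every constant $\mu$,
\begin{multline*}
\Big|\int f|J|-\mu\Big|\le(\sup|f|+|\mu|)\Ex+\sup|M_Rf-\mu|\\
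+R\sup|\partial_zf|\sqrt{2\Ex}+\xi^5R\sup|f|,
\end{multline*}
where $R\leq\xi^{-2}$ and the suprema are over $B_{3\rho/2}$. For the fields and radii in (R2), the right side is
\[
O\big(L^2\Ex+L^{-3}+\xi^{-1}L^{-3}\sqrt\Ex\big).
\]
Summing over the $O(L^2)$ pairs $(i,j)$ and multiplying by $\xi^2$ proves the first two claims.

For the third, (R3) and the definition of $F_i$ give $F_i\le2L^2$ and $|\partial_zF_i|\le L^2e^{i-q}$. Now use (R4) and Lemma~\ref{lem:var}.
\end{proof}

\subsection{The nearly normal modes}
Put $t=\ell^{-1/2}$ if $d=3$ and $t=\ell^{-1}$ if $d\ge4$.

\begin{lemma}\label{lem:rem}
We have $\zeta\sum_{i<b}|\int r_iJ_z|\le t\Ex+O(\varepsilon+b\xi^2\err)$.
\end{lemma}

\begin{proof}
For $d\ge4$, (R1) bounds the left side by $\xi^{5/2}L^{O(1)}$, which suffices. Let $d=3$, so that $|r_i|\le\xi L^{13}$.

\emph{Step 1. Distributing the excess among scales.}
For $j\in\Z$, let $\kappa_j$ be a smooth probability density supported in the cylinder
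\[
\mathcal Q_j=\{|x'|\le\xi^{-1}e^{-j},\ |z|\le e^{-j}\},
\]
obtained by rescaling a fixed density. Put $J_i=J$ for $i\ge b$, and $J_i=J_{i+2q}*\kappa_{i+q}$ for $i<b$. Set
\[
\Delta_i=\|J_i\|_1-\|J_{i-2q}\|_1\ge0.
\]
All these norms lie in $[\Phi,1]$. Telescoping in each residue class modulo $2q$ gives
\begin{equation}\label{eq:tele}
\sum_{0\le i<b}\Delta_i\le2q\Ex.
\end{equation}

Fix $0\le i<b$. The field $J_i$ is an average of translates of $J$ by vectors in $2\mathcal Q_{i+q}\subseteq\mathcal Q_i$. By the derivative bounds in (R3),
\begin{equation}\label{eq:replace}
\Big|\int r_i(J_z-J_{i,z})\Big|\lesssim\xi L^{25}e^{-q}.
\end{equation}

\emph{Step 2. Localizing.}
For $y\in\R^3$ let
\[
J^y=\kappa_{i-q}(y-\cdot)J_i,\qquad n(y)=\|J^y\|_1,\qquad v(y)=\int J^y=J_{i-2q}(y).
\]
Then $J_i=\int J^y\,dy$, and
\[
\int n\le1,\qquad\int(n-|v|)=\Delta_i,\qquad\int(n-v_z)\le\Ex.
\]
Let $\omega^y$ be the field associated with $J^y$ in Lemma~\ref{lem:flux}. We have $\|\nabla'\kappa_{i-q}\|_1\lesssim\xi e^{i-q}$, $\|\partial_z\kappa_{i-q}\|_1\lesssim e^{i-q}$ and $\|J_i'\|_1\le\sqrt{2\Ex}$. The product rule therefore gives
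\begin{equation}\label{eq:curl}
\int\|\omega^y\|_1\,dy\lesssim\xi^5+e^{i-q}(\xi+\sqrt\Ex).
\end{equation}

Call $y$ \emph{steep} if $n-v_z\ge\xi^2L^{30}n$ at $y$. The steep points contribute at most
\begin{equation}\label{eq:steep}
\xi L^{13}\int_{\rm steep}n\le\xi^{-1}L^{-17}\Ex
\end{equation}
to $|\int r_iJ_{i,z}|$.

\emph{Step 3. Following the local tilt.}
Suppose that $y$ is not steep. Then $v_z\ge n/2>0$ and $|v'|^2\le2\xi^2L^{30}n^2$. Hence $\theta=-v'/v_z$ satisfies $|\theta|\le\xi L^{16}$.

The linear map $a\mapsto a'+\theta a_z$ vanishes on $v$ and has norm at most $2$. Applying the argument of \eqref{eq:CS} in the direction of $v$, we get
\[
\int|X_i^\theta|\,|(J^y)'+\theta J^y_z|\lesssim\Big((n-|v|)\int|X_i^\theta|^2|J^y|\Big)^{1/2}.
\]
Integrate this over the points $y$ which are not steep. By Cauchy--Schwarz and the definition of $F_i$, the result is $O((\Delta_i\int F_i|J|)^{1/2})$.

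For each such $y$, apply \eqref{eq:flux} to $J^y$ with $f=r_i$, $R=\Lambda'e^{-i}$ and this value of $\theta$. We have just bounded the middle term. The first term is at most $\xi L^{-2}n$ by (R3). The last is controlled by \eqref{eq:curl} and $|N_R^\theta r_i|\le L^{16}e^{-i}$. Adding \eqref{eq:replace} and \eqref{eq:steep}, we obtain
\[
\Big|\int r_iJ_z\Big|\lesssim\Big(\Delta_i\int F_i|J|\Big)^{1/2}+\xi L^{-2}+L^{-84}\sqrt\Ex+\xi^{-1}L^{-17}\Ex.
\]

\emph{Step 4. Summing over scales.}
Multiply by $\zeta$ and sum over $i$. The last three terms contribute $O(\varepsilon)$. The first contributes at most
\[
\frac t{2q}\sum_i\Delta_i+\frac{Cq\xi^2}t\sum_i\int F_i|J|
\le t\Ex+Cb\xi^2\ell^{1/2}\log^3\ell+O(\varepsilon),
\]
by \eqref{eq:tele} and Lemma~\ref{lem:quad}. Finally $\ell^{1/2}\log^3\ell\lesssim\err$.
\end{proof}

\subsection{Proving the layer estimate}

\begin{proof}[Proof of Proposition~\ref{prop:layer}]
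We work on the event of Lemma~\ref{lem:regular}. By (R1), $|\nabla g|\le Le^b$ and $|g|\le2L^2$ on $B_{2\rho}$. In particular $e^{\zeta g}\ge1/2$ there.

Let $J=\eta(y-\cdot)\nabla u$, and choose the frame as above. Then $\int J=\nabla(u*\eta)(y)$ and $|\omega|\le2|\nabla\eta(y-\cdot)||\nabla u|$. Writing $\mathcal A=\int e^{\zeta g}|J|$, it suffices to prove
\[
\tau_b\Phi\le\mathcal A+\xi^{-6}\|\omega\|_1.
\]
This is trivial if $\|\omega\|_1\ge\xi^5\|J\|_1$, since $\tau_b\le2$. By homogeneity we may thus assume \eqref{eq:norm}.

Taylor expansion and Lemma~\ref{lem:quad} give
\[
\mathcal A=\Phi+\Ex+\zeta\int gJ_z+\frac{\zeta^2b}2+O(\varepsilon).
\]
Here we used that replacing $|J|$ by $J_z$ in the linear term costs $O(\xi L^2\Ex)$. Applying \eqref{eq:flux} to each $h_i$ yields
\[
\zeta\int gJ_z=\zeta\int Y\cdot J'+\zeta\sum_{i<b}\int r_iJ_z+O(\varepsilon).
\]
By \eqref{eq:CS}, Lemma~\ref{lem:quad} and the bound $t\sigma\lesssim\err$,
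\begin{align*}
\zeta\int|Y||J'|&\le(1-2t)\Ex+\frac{\zeta^2}{2(1-2t)}\int|Y|^2|J|\\
&\le(1-2t)\Ex+\frac{\zeta^2b\sigma}2+O(\varepsilon+b\xi^2\err).
\end{align*}
Combine these estimates with Lemma~\ref{lem:rem}. The remaining excess $t\Ex$ absorbs the error $O(\Ex/L)$, so
\[
\mathcal A\ge\Phi+\beta,\qquad\beta=b\zeta^2(1-\sigma)/2-Cb\xi^2\err.
\]
Now $\mathcal A=1+O(\xi L^2)$ and $|\beta|\lesssim\xi^2L^2$. Hence
\[
\Phi\le\mathcal A\big(1-\beta+O(\xi^3L^4)\big)\le\mathcal A\,e^{-\beta+O(\xi^3L^4)}.
\]
This is the claim, after enlarging $C$.
\end{proof}

\section{Lower bound: Log-correlated case}\label{sec:multi}

We now iterate Proposition~\ref{prop:layer} to obtain the second half of Theorem~\ref{thm:main}. Throughout this section $\zeta=\xi m/(m-1)$.

\begin{proposition}\label{prop:lower}
We have $\chi^+(\xi)\le\xi^2\sigma/2+C\xi^2\err$.
\end{proposition}

\subsection{Creating gaps between layers}
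For $j\ge1$ and $0\le a<m$, let $g_{j,a}$ be the sum of the $h_i$ with $jL+aG\le i<jL+(a+1)G$. Let $g_j=\sum_ag_{j,a}$, and set
\[
Z_j=\Big\{x:\sum_ag_{j,a}(x)^2>C_0GL\Big\},
\]
where the constant $C_0$ is chosen in Lemma~\ref{lem:bad}.

\begin{lemma}\label{lem:gap}
At every point,
\[
e^{\xi g_j}\ge e^{-C_0\zeta^2G^2}\,\frac1m\sum_{a<m}e^{\zeta(g_j-g_{j,a})}\mathbf 1_{Z_j^c}.
\]
\end{lemma}

\begin{proof}
Outside $Z_j$ we have $\zeta|g_{j,a}|\le1$. The inequality $e^{-s}\le1-s+s^2$ for $|s|\le1$ gives
\[
\frac1m\sum_ae^{-\zeta g_{j,a}}\le\exp\big(-\zeta g_j/m+C_0\zeta^2G^2\big).
\]
Multiply by $e^{\zeta g_j}$ and use $\zeta(1-1/m)=\xi$.
\end{proof}

Fix a sequence $\mathbf a=(a_j)_{j\ge1}$ in $\{0,\dots,m-1\}$. Put $\nu_0=L$ and $\nu_j=jL+(a_j+1)G$ for $j\geq 1$, so that $G\le\nu_{j+1}-\nu_j\le2L$. Deleting the fields $g_{j,a_j}$ leaves the layers
\[
\gamma_j=\sum_{\nu_j\le i<\nu_j+b_j}h_i,\qquad b_j=\nu_{j+1}-\nu_j-G,\qquad j\geq 0.
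\]
Set $\Pi_j=\exp(\zeta\sum_{i<j}\gamma_i)$.

\begin{proposition}\label{prop:gapped}
For each $\mathbf a$, with probability at least $1/2$, we have for all $N\ge1$ and all admissible $u$ that
\[
\int_{(Z_1\cup\dots\cup Z_N)^c}\Pi_N|\nabla u|\ge c\prod_{j<N}\big(\tau_{b_j}e^{-C\xi^3}\big).
\]
\end{proposition}

\subsection{Good and bad sites}
Let $\rho_j=\xi^{-9}e^{-\nu_j}$ and $R_j=\xi^{-3}\rho_j$. Then $R_{j+1}\le\xi^{17}\rho_j$. The \emph{sites of level $j$} are the points of $d^{-1/2}\rho_j\Z^d$. Every point of $\R^d$ is within $\rho_j/2$ of one of them.

A site $x$ of level $j$ is \emph{typical} if $B_{\rho_j}(x)\cap Z_{j+1}=\emptyset$ and the event of Proposition~\ref{prop:layer} holds for the rescaled layer $\gamma_j(x+e^{-\nu_j}\cdot)$. The \emph{bad} sites form the smallest family with these two properties:
\begin{enumerate}[(i)]
\item every site which is not typical is bad;
\item a site $x$ of level $j$ is bad if $B_{\rho_j}(x)$ contains two bad sites of level $j+1$ more than $7\rho_{j+1}$ apart.
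\end{enumerate}
All other sites are \emph{good}. Write $\Bad_j$ for the set of bad sites of level $j$.

\begin{lemma}\label{lem:bad}
For a suitable $C_0$, each site is bad with probability at most $3e^{-\mom}$.
\end{lemma}

\begin{proof}
The variable $(\sum_ag_{j+1,a}^2)^{1/2}$ has $L^\mom$ norm $O(\sqrt{G(m+\mom)})=O(\sqrt{GL})$. It involves only indices in $[\nu_j,\nu_j+2L)$. By Lemma~\ref{lem:sup} and Proposition~\ref{prop:layer}, we can choose $C_0$ so that each site is typical with probability at least $1-2e^{-\mom}$.

The bad sites are the increasing limit of the families obtained from (i) by applying (ii) finitely many times. At each stage, the status of a site $x$ of level $j$ depends only on the fields $h_i$, $i\ge\nu_j$, in $B_{3\rho_j}(x)$. Two such sites more than $7\rho_j$ apart are therefore independent. The claim follows by induction on the stage, because
\[
2e^{-\mom}+Ce^{4dL}(3e^{-\mom})^2\le3e^{-\mom}.\qedhere
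\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gapped}]
\emph{Step 1. Setup.}
There are $O(e^{dL})$ sites of level $0$ in $B_4$. By Lemma~\ref{lem:bad}, all of them are good with probability at least $1/2$. We work on this event. Define
\begin{gather*}
D_j(s)=\{y:\dist(y,\Bad_i)\ge\rho_i+s\text{ for all }i<j\},\\
\mathcal F_j(u)=\int_{D_j(10R_j)}\Pi_j|\nabla u|.
\end{gather*}
For $y\in D_j(0)$ and $i<j$, the nearest site of level $i$ is good. Hence $y\notin Z_{i+1}$ and $|\nabla\gamma_i(y)|\le Le^{\nu_{i+1}-G}$.

The first fact shows that the integral in the proposition is at least $\mathcal F_N(u)$. The second gives
\begin{equation}\label{eq:slow}
|\nabla\log\Pi_j|\lesssim\xi Le^{\nu_j-G}\le\xi^3/R_j\qquad\text{on }D_j(0).
\end{equation}

Starting from $u_N=u$, we will construct $u_{N-1},\dots,u_0\in\mathcal W$ with
\begin{equation}\label{eq:step}
\mathcal F_{j+1}(u_{j+1})\ge\tau_{b_j}e^{-C\xi^3}\mathcal F_j(u_j).
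\end{equation}
The function $u_j$ will differ from $u_{j+1}$ only within distance $3R_j$ of the support of $\nabla u_{j+1}$. Since $\sum_j3R_j<1/2$, each $u_j$ will equal $1$ on $B_{1/2}$ and vanish outside $B_{5/2}$. Then $\mathcal F_0(u_0)=\int|\nabla u_0|\ge c$, which proves the proposition.

\emph{Step 2. Removing a layer.}
Let $\bar u$ be the convolution of $u_{j+1}$ with the mollifier of Section~\ref{sec:layer}, rescaled by $e^{-\nu_j}$. Let
\[
\Omega=\{y\in D_j(R_j):\dist(y,\Bad_j)\ge3\rho_j\}.
\]
For $y\in\Omega$ the nearest site of level $j$ is good, so the rescaled inequality \eqref{eq:layer} holds at $y$. Moreover $B_{\rho_j/2}(y)\subseteq D_{j+1}(10R_{j+1})$. Multiply \eqref{eq:layer} by $\Pi_j(y)$, integrate over $\Omega$, and use \eqref{eq:slow}. We get
\begin{equation}\label{eq:mollified}
\tau_{b_j}\int_\Omega\Pi_j|\nabla\bar u|\le e^{C\xi^3}\mathcal F_{j+1}(u_{j+1}).
\end{equation}
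If $j=0$, then $\Omega\supseteq B_3$ and we take $u_0=\bar u$.

\emph{Step 3. Filling the holes.}
Let $j\ge1$. Choose a maximal subset $\mathcal S$ of $\Bad_j\cap D_j(5R_j)$ whose points are more than $7\rho_j$ apart.

Each $x\in\mathcal S$ lies within $\rho_{j-1}/2$ of a good site of level $j-1$. By (ii), every point of $\Bad_j\cap B_{\rho_{j-1}/2}(x)$ is within $7\rho_j$ of $x$. It follows that the balls $B_{R_j}(x)$, $x\in\mathcal S$, are disjoint, and that
\[
B_{R_j}(x)\setminus B_{10\rho_j}(x)\subseteq\Omega.
\]
By maximality, $D_j(10R_j)\setminus\Omega$ is covered by the balls $B_{10\rho_j}(x)$, $x\in\mathcal S$.

Obtain $u_j$ from $\bar u$ by applying Lemma~\ref{lem:hole} around each $x\in\mathcal S$, with radii $10\rho_j$ and $R_j$. By \eqref{eq:slow}, $\Pi_j$ varies by a factor $e^{O(\xi^3)}$ on each of these balls. Hence
\[
\mathcal F_j(u_j)\le e^{C\xi^3}\int_\Omega\Pi_j|\nabla\bar u|.
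\]
Together with \eqref{eq:mollified}, this proves \eqref{eq:step}.
\end{proof}

\subsection{Proving the asymptotics}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Choose the $a_j$ independently and uniformly, independently of the fields. Let $\pi$ be the conditional probability, given the fields, of the event in Proposition~\ref{prop:gapped}. Then $\E\pi\ge1/2$.

Multiply the inequalities of Lemma~\ref{lem:gap} over $1\le j\le N$. By Lemma~\ref{lem:tail}, the scales $i<L$ and $\nu_N\le i<(N+1)L$ contribute a factor $e^{o(N)}$, uniformly in $\mathbf a$ and on $B_2$. Thus on $B_2$,
\[
W_{(N+1)L}\ge e^{-NL\xi^2/2-CN\xi^2G^2-o(N)}\ \E_{\mathbf a}\big[\Pi_N\mathbf 1_{(Z_1\cup\dots\cup Z_N)^c}\big].
\]
Integrate against $|\nabla u|$ and apply Proposition~\ref{prop:gapped}. Since $\sum_{j<N}b_j=N(L-G)+O(L)$, on the event $\{\pi>0\}$ we obtain
\[
\chi^+\le\frac{\xi^2}2-\Big(1-\frac1m\Big)\frac{\zeta^2(1-\sigma)}2+C\xi^2\Big(\err+\frac{G^2}L\Big).
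\]
Now $(1-1/m)\zeta^2=\xi^2(1+O(\ell^{-2}))$ and $G^2/L\lesssim\err$. The claimed bound therefore holds with positive probability. This suffices, because $\chi^+$ is deterministic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Propositions~\ref{prop:upper} and~\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rough}]
We compare two values of the parameter, as is done for paths in \cite{GP}. Fix $s\in(2c,1)$ and let $H=\sum_{i<n}h_i$. By H\"older's inequality,
\[
\int e^{s\xi H}|\nabla u_n|\le\Big(\int e^{\xi H}|\nabla u_n|\Big)^s\Big(\int|\nabla u_n|\Big)^{1-s}.
\]
Apply Theorem~\ref{thm:main} at $s\xi$ and at $\xi$. The lower limit in the statement is then at least
\[
\Big(\frac{s-s^2}{2(1-s)}-o(1)\Big)\xi^2\ell=\Big(\frac s2-o(1)\Big)\xi^2\ell
\]
as $\xi\to0$.
\end{proof}

\section{Lower bound: Single-scale case}\label{sec:single}

Here there is only one layer to remove. We fill the resulting holes over increasingly separated scales, so that the total loss is summable.

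\begin{proof}[Proof of Theorem~\ref{thm:single}]
By Proposition~\ref{prop:upper}, it remains to bound $T_n$ from below. We use Proposition~\ref{prop:layer} with $b=1$ and $\zeta=\xi$.

\emph{Step 1. Bad sites.}
Put $\varrho_0=\xi^{-9}e^{-n}$ and $\varrho_{j+1}=e^{L+j}\varrho_j$, and take $d^{-1/2}\varrho_j\Z^d$ as the sites of level $j$. A site $x$ of level $0$ is bad if the event of Proposition~\ref{prop:layer} fails for $h_n(x+e^{-n}\cdot)$. A site $x$ of level $j+1$ is bad if $B_{\varrho_{j+1}}(x)$ contains two bad sites of level $j$ more than $7\varrho_j$ apart.

Let $p_j$ be the supremum of the probabilities that a site of level $j$ is bad. As in Lemma~\ref{lem:bad}, we have $p_0\le e^{-5dL}$ and $p_{j+1}\le Ce^{2d(L+j)}p_j^2$. By induction,
\[
p_j\le\exp\big(-3d(L+j)-2^jL\big).
\]
Take $j_*=\lceil n^{1/3}\rceil$. As $n\to\infty$ we have $\varrho_{j_*}\to0$, and with probability tending to one $B_4$ contains no bad site of level $j_*$. We work on this event.

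\emph{Step 2. Filling the holes.}
Let $\Omega_j=\{y:\dist(y,\Bad_j)\ge3\varrho_j\}$. Given an admissible $u$, its mollification $u_0$ satisfies, by \eqref{eq:layer},
\[
\tau_1\int_{\Omega_0}|\nabla u_0|\le e^{C\xi^3}\int e^{\xi h_n}|\nabla u|.
\]
To pass from $u_j$ to $u_{j+1}$, consider the bad sites of level $j$ at distance at least $2\varrho_{j+1}$ from $\Bad_{j+1}$. Among them choose a maximal set $\mathcal S$ of points more than $7\varrho_j$ apart.

As in Step 3 of the proof of Proposition~\ref{prop:gapped}, the balls $B_{\varrho_{j+1}/4}(x)$, $x\in\mathcal S$, are disjoint. Outside $B_{10\varrho_j}(x)$ they lie in $\Omega_j$, and they cover $\Omega_{j+1}\setminus\Omega_j$. Applying Lemma~\ref{lem:hole} in each of them gives $u_{j+1}$ with
\[
\int_{\Omega_{j+1}}|\nabla u_{j+1}|\le(1+Ce^{-L-j})\int_{\Omega_j}|\nabla u_j|.
\]
The product of these factors is $e^{O(\xi^3)}$.

\emph{Step 3. Conclusion.}
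The function $u_{j_*}$ equals one on $B_{1-o(1)}$ and vanishes outside $B_3\subseteq\Omega_{j_*}$. Integrating along rays gives $\int|\nabla u_{j_*}|\ge(1-o(1))|\partial B_1|$. Hence
\[
\liminf_{n\to\infty}T_n\ge\tau_1e^{-\xi^2/2-C\xi^3}\ge1-\frac{\xi^2\sigma}2-C\xi^2\err.\qedhere
\]
\end{proof}

\end{document}
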